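\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\PN}{({\mathbb P}^1)^N}
\newcommand{\Tkl}{T^{\boldsymbol k}_{\boldsymbol \ell}}
\DeclareMathOperator{\dv}{div}

\title{A short proof of the Tsuda--Takenawa theorem\\
on tropical Weyl group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tsuda and Takenawa realized the Weyl groups of comb-shaped Dynkin diagrams
by subtraction-free pseudo isomorphisms between blow-ups of $\PN$.
We give a short proof of their theorem in which no braid relation between
rational maps is computed. A generator is biregular away from two
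hyperplanes, and along each of them it is a chart of a blow-up;
the relations then follow by comparing divisors.
The same comparison yields the action on $\tau$-functions and their
expression by defining polynomials.
\end{abstract}

\section{Introduction}

Our purpose is to give a simpler proof of the main theorem of
Tsuda and Takenawa \cite[Theorem~2.2]{tt}.

Birational actions of Weyl groups on configurations of points go back to
the work of Coble \cite{cob} and his contemporaries.
Dolgachev and Ortland \cite{do} interpreted them as
{\it pseudo isomorphisms}, that is, isomorphisms in codimension one,
between blow-ups of a projective space, and Sakai \cite{s} based his theory of
Painlev\'e equations on the surface case.
Tsuda and Takenawa blew up $\PN$ along subvarieties of codimension three.
They obtained a {\it tropical}, or subtraction-free, action by pseudo
isomorphisms for each comb-shaped diagram $\Tkl$;
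for type $A_2^{(1)}$ the formulae had appeared in \cite{kny}.

The proof in \cite{tt} has two independent parts. The Coxeter relations are
left to a direct computation with rational maps, and the pseudo isomorphism
property is obtained by following four components of an indeterminacy locus.
Cluster algebras have since provided other routes to such relations.
Masuda, Okubo and Tsuda \cite{mot}, whose framework includes the action of
\cite{tt}, develop the mutation combinatorics of cycles in a quiver.
Inoue, Ishibashi and Oya \cite{iio} construct related actions with the help of
general theorems on cluster algebras. These methods leave the geometric part
to be proved separately. Its cluster analogue is the description of mutations
as elementary transformations by Gross, Hacking and Keel \cite[\S3]{ghk}.

In the present proof one argument does both jobs.
Two identities, (\ref{eq:center}) and (\ref{eq:chart}), show where a generator
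sends every prime divisor. This gives the pseudo isomorphism and its action on
cohomology, with no study of what happens in codimension two.
It also gives the relations: a word acting trivially on cohomology preserves
the divisor of each coordinate and one of its nonzero values, and so preserves
the coordinate. We never substitute one generator into a different one,
and small values of $N$ need no separate treatment.

The principle that a Cremona transformation is determined by its action on the
Picard lattice is classical for point configurations and surfaces;
cf.\ \cite{do,loo,s}. It has recently been used in this way for Mukai's
blow-ups at points \cite[Proposition~1.2]{cox} and for cluster transformations
of surfaces \cite[\S4]{miz}. We claim neither this principle nor the theorem
as new. Our contribution is the short argument for the varieties of \cite{tt},
including the form of the principle that they need.

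In \S\ref{sect:weyl} we recall the varieties, prove the rigidity statement
(Lemma~\ref{lem:rigid}) and then the main theorem (Theorem~\ref{thm:main}).
That section is complete in itself.
In \S\ref{sect:tau} we deduce the two theorems of \cite[\S3]{tt} on
$\tau$-functions as well (Theorem~\ref{thm:tau}).

\section{Weyl group actions by pseudo isomorphisms}
\label{sect:weyl}

We first describe the varieties and their lattices, and then turn to the
birational maps. All the objects are those of \cite{tt}; the parameters
$u_n^i$ and $1/v_n^{-j}$ of that paper are written here as $z_{n,i}$ and
$z_{n,-j}$.

\subsection{Varieties, divisors and roots}

Fix $N\geq3$ and positive integers $k_n,\ell_n$ $(n\in\Z/N\Z)$.
Let $f_n$ be the coordinate on the $n$-th factor of $\PN$.
Given numbers $z_{n,i}\in\C^\times$, define the {\it centers}
\begin{align*}
C_n^i&=\{f_{n-1}=0,\ f_n=-z_{n,i},\ f_{n+1}=\infty\} &&(1\leq i\leq k_n),\\
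C_n^i&=\{f_{n-1}=\infty,\ f_n=-z_{n,i},\ f_{n+1}=0\} &&(-\ell_n\leq i\leq-1).
\end{align*}
Suppose that they are distinct. Blow up their strict transforms one after
another, in the lexicographic order of $(n,i)$, and call the result $X$.
The centers through any point are coordinate subspaces in a common chart, so
locally these are toric blow-ups along smooth strata, and $X$ is smooth.
No center contains another. Hence over a general point of $C_n^i$ the variety
$X$ is simply the blow-up of $C_n^i$, and the chosen order has no effect in
codimension one.

The prime divisors of $X$ are the exceptional divisors $E_n^i$ and the strict
transforms of irreducible hypersurfaces. The group
${\rm Pic}\,X=H^2(X,\Z)$ is freely generated by the $E_n^i$ and the classes
$H_n$ of general hyperplanes $\{f_n={\rm const.}\}$.
Let $D_n^0$ and $D_n^\infty$ be the strict transforms of $\{f_n=0\}$ and
$\{f_n=\infty\}$. In $H^2(X,\Z)$ we have
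\begin{equation}\label{eq:D}
D_n^0=H_n-\sum_{i>0}E_{n+1}^i-\sum_{i<0}E_{n-1}^i,
\end{equation}
so the $D_n^0$ and $E_n^i$ also form a basis.

A birational map is a pseudo isomorphism when it and its inverse are local
isomorphisms at a general point of every prime divisor.
Its pullback is then a bijection on prime divisors, compatible with linear
equivalence and with composition. It acts on the bilattice
$N(X)=(H^2(X,\Z),H_2(X,\Z))$, the action on $H_2$ being the one that preserves
the pairing $\langle\,,\,\rangle$.

\begin{lemma}\label{lem:rigid}
A pseudo isomorphism $g:X\dashrightarrow X$ which fixes all the divisors
$D_n^0,D_n^\infty$ and acts trivially on $H^2(X,\Z)$ is the identity.
\end{lemma}

\begin{proof}
The difference $g^*E_n^i-E_n^i$ is the divisor of a rational function.
This function has no polar hypersurface in $\PN$, so it is constant and
$g^*E_n^i=E_n^i$. Thus $g$ fixes every component of $\dv f_n$, whence
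$g^*f_n=cf_n$ for a constant $c$. On $E_n^1$ both $f_n$ and $g^*f_n$ take the
value $-z_{n,1}\neq0$. Therefore $c=1$.
\end{proof}

Let $\{h_n,-e_n^i\}$ be the basis of $H_2(X,\Z)$ dual to $\{H_n,E_n^i\}$.
The simple roots and coroots are
\[
\begin{array}{lll}
\alpha_n^0=H_n-E_n^1-E_n^{-1},&
\check\alpha_n^0=h_{n-1}+h_{n+1}-e_n^1-e_n^{-1},\\[2pt]
\alpha_n^i=E_n^i-E_n^{i+1},&
\check\alpha_n^i=e_n^i-e_n^{i+1}&(0<i<k_n),\\[2pt]
\alpha_n^i=E_n^i-E_n^{i-1},&
\check\alpha_n^i=e_n^i-e_n^{i-1}&(-\ell_n<i<0).
\end{array}
\]
Their Dynkin diagram $\Tkl$ consists of the $N$ chains
$\alpha_n^{-\ell_n+1},\ldots,\alpha_n^{k_n-1}$, with the nodes $\alpha_n^0$
joined in a cycle. Its Weyl group $W=\langle s_n^i\rangle$ acts on $N(X)$ by
\begin{equation}\label{eq:refl}
s_n^i(\Lambda)=\Lambda+\langle\Lambda,\check\alpha_n^i\rangle\alpha_n^i,
\qquad
s_n^i(\lambda)=\lambda+\langle\alpha_n^i,\lambda\rangle\check\alpha_n^i
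\end{equation}
for $\Lambda\in H^2$ and $\lambda\in H_2$, preserving the pairing.
Indeed, two of these reflections act in the standard way, of type
$A_1\times A_1$ or $A_2$, on the plane spanned by their roots, and they fix the
complementary subspace annihilated by their coroots.
The action on the root lattice $Q=\bigoplus\Z\alpha_n^i$ is the usual
reflection representation, which is faithful \cite[\S5.4]{hum}.

\subsection{The birational representation}

Attach a variable $a_n^i$ to each $\alpha_n^i$, and let $a^\alpha$ be the
monomial corresponding to $\alpha\in\frac1pQ$, where $p$ is a fixed
sufficiently divisible integer. These monomials span the coordinate ring $R$ of
a torus $T$. The group $W$ acts on $R$ and on its fraction field $\K$ by
$w(a^\alpha)=a^{w(\alpha)}$.
We take for $z_{n,i}$ the unique monomials satisfying
\begin{equation}\label{eq:z}
a_n^0=\frac{z_{n,1}}{z_{n,-1}},\quad
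a_n^i=\frac{z_{n,i+1}}{z_{n,i}}\ \ (i>0),\quad
a_n^i=\frac{z_{n,i}}{z_{n,i-1}}\ \ (i<0),\quad
\prod_i z_{n,i}=1.
\end{equation}
This is the parameterization of \cite[\S2.2]{tt}.
For $a\in T$ with distinct centers, we write $X=X_a$.

Put $\rho_n=\ell_n/(k_n+\ell_n)$. The generator $s_n^i$ exchanges the two
$z$'s whose ratio is $a_n^i$. Its only other effect on the $z$'s is that, for
$i=0$ and $m=n\pm1$,
\begin{equation}\label{eq:sz}
s_n^0(z_{m,j})=
\begin{cases}
(a_n^0)^{\rho_m}\,z_{m,j}&(j>0),\\
(a_n^0)^{\rho_m-1}\,z_{m,j}&(j<0).
\end{cases}
\end{equation}
This is because these substitutions keep the products in (\ref{eq:z}) equal to
$1$ and change the ratios as required.

\begin{thm}[Tsuda--Takenawa]\label{thm:main}
Extend the generators to $\K(f)=\K(f_1,\ldots,f_N)$ by
\begin{equation}\label{eq:sf}
\begin{split}
s_n^0(f_{n-1})&=(a_n^0)^{\rho_{n-1}}\,f_{n-1}\,t_n,\\
s_n^0(f_{n+1})&=(a_n^0)^{\rho_{n+1}-1}\,f_{n+1}/t_n,
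\end{split}
\qquad\text{where}\quad
t_n=\frac{f_n+z_{n,-1}}{f_n+z_{n,1}},
\end{equation}
and by $s_n^i(f_m)=f_m$ in all other cases.
\begin{itemize}
\item[\rm(i)] Whenever $X_a$ and $X_{s_n^i(a)}$ are defined and $a_n^i\neq1$,
the map $s_n^i:X_a\dashrightarrow X_{s_n^i(a)}$ is a pseudo isomorphism
inducing {\rm(\ref{eq:refl})} on $N(X)$.
\item[\rm(ii)] The $s_n^i$ define a faithful action of $W$ on $\K(f)$.
\end{itemize}
\end{thm}

The restrictions on $a$ are implicit in \cite{tt}.
For $i\neq0$, distinctness of the centers already gives $a_n^i\neq1$.
If $a_n^0=1$, then $t_n=1$ and $s_n^0$ is an isomorphism acting trivially on
$N(X)$.

\begin{proof}
(i) For $i\neq0$ the map is the identity of $\PN$ and exchanges the labels of
two disjoint centers, so the assertion is clear.
Let $s=s_n^0$ and $z_\pm=z_{n,\pm1}$. Since $s$ inverts $a_n^0$ and $t_n$, it
is an involution.

By hypothesis, each of $z_+,z_-$ differs from all the other $z_{n,j}$.
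So the hyperplane $\{f_n=-z_\pm\}$ contains just one center, $C_n^{\pm1}$, and
its strict transform $F^\pm$ has class $H_n-E_n^{\pm1}$.
Let $U\subset\PN$ be the complement of these two hyperplanes; it is the same
for $a$ and for $s(a)$.

{\it Over $U$.}
Here $t_n=t_n(f_n)$ has no zero or pole. Hence $s$ is an automorphism of $U$
preserving each hyperplane $\{f_m=0\}$ and $\{f_m=\infty\}$.
A center $C_m^j\neq C_n^{\pm1}$ is cut out by two such hyperplanes and the
equation $f_m/z_{m,j}=-1$. If $m\neq n\pm1$, then $s$ fixes $f_m/z_{m,j}$.
If $m=n\pm1$, let $c\in\{0,\infty\}$ be the value of $f_n$ on $C_m^j$.
As $t_n(\infty)=1$ and $t_n(0)=1/a_n^0$, dividing (\ref{eq:sf}) by
(\ref{eq:sz}) gives
\begin{equation}\label{eq:center}
s\left(\frac{f_m}{z_{m,j}}\right)
=\frac{f_m}{z_{m,j}}\left(\frac{t_n(c)}{t_n(f_n)}\right)^{\pm1},
\end{equation}
and the last factor is $1$ where $f_n=c$.
Thus, within $U$, the map $s$ carries each center onto the center with the same
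label. It therefore lifts to an isomorphism between the parts of $X_a$ and
$X_{s(a)}$ over $U$.

{\it Outside $U$.}
Only four prime divisors remain, namely $F^\pm$ and $E_n^{\pm1}$.
In the target, $C_n^1$ is the zero set of
$(y_1,y_2,y_3)=(f_{n-1},\,f_n+z_-,\,1/f_{n+1})$.
Its blow-up has a chart with coordinates $y_1/y_2,\ y_2,\ y_3/y_2$ and the
remaining $f_m$, in which $E_n^1=\{y_2=0\}$.
In this chart the map $s$ is given by
\begin{equation}\label{eq:chart}
\left(\frac{y_1}{y_2},\ y_2,\ \frac{y_3}{y_2}\right)
=\left(\frac{b\,f_{n-1}}{f_n+z_+},\ \ f_n+z_-,\ \
\frac{b'}{f_{n+1}(f_n+z_+)}\right)
\end{equation}
with nonzero constants $b,b'$. Since $z_+\neq z_-$, this is a local isomorphism
at a general point of $F^-$, and it sends $F^-$ to $E_n^1$.
Exchanging $z_+$ with $z_-$ and $f_{n-1}$ with $f_{n+1}$ gives the same
conclusion for $F^+$ and $E_n^{-1}$.
The inverse map is again $s$, so $s$ is also a local isomorphism at a general
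point of $E_n^{\pm1}$, which it sends to $F^\mp$.

Consequently $s$ is a pseudo isomorphism, and as divisors
\begin{equation}\label{eq:table}
s^*E_n^{\pm1}=F^\mp,\qquad
s^*\text{ fixes every other $E_m^j$ and all $D_m^0$, $D_m^\infty$.}
\end{equation}
The reflection (\ref{eq:refl}) has the same effect on the basis
$\{D_m^0,E_m^j\}$: it sends $E_n^{\pm1}$ to $H_n-E_n^{\mp1}$, and by
(\ref{eq:D}) the other members are orthogonal to $\check\alpha_n^0$.
This proves (i).

(ii) Let $w$ be a word in the generators which is trivial in $W$.
It acts trivially on $\K$ and on $N(X)$. For $a$ in a dense open subset of $T$,
part (i) applies to each letter in turn. So $w$ is the pullback by a pseudo
isomorphism $X_a\dashrightarrow X_a$ which fixes all $D_m^0,D_m^\infty$ and acts
trivially on $H^2$. By Lemma~\ref{lem:rigid}, $w(f_m)=f_m$ for all $m$.
Hence $W$ acts on $\K(f)$, and the action is already faithful on $\K$.
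\end{proof}

\section{Application to $\tau$-functions}
\label{sect:tau}

We now show that (\ref{eq:table}) also controls the $\tau$-functions.
Their interpretation as defining functions of divisors is that of \cite{tt,ts}.
We attach variables to $D_n^0$ and $D_n^\infty$ too, in the spirit of the Cox
ring description of cluster algebras in \cite[\S4]{ghk}.

\subsection{The $\tau$-variables}

As in \cite[\S3]{tt}, assume that $k_{n-1}k_{n+1}=\ell_{n-1}\ell_{n+1}$ for all
$n$. With $\theta_n^0=k_{n+1}+\ell_{n-1}$ and
$\theta_n^\infty=k_{n-1}+\ell_{n+1}$, this means that
\[
\omega_n:=\frac{\theta_n^0}{\theta_n^0+\theta_n^\infty}
=\rho_{n-1}=1-\rho_{n+1}.
\]
Take independent variables $\tau_n^i,\delta_n^0,\delta_n^\infty$, one for each
of the divisors $E_n^i,D_n^0,D_n^\infty$, and put
\[
\zeta_n^0=\delta_n^0\prod_{i>0}\tau_{n+1}^i\prod_{i<0}\tau_{n-1}^i,\qquad
\zeta_n^\infty=\delta_n^\infty\prod_{i>0}\tau_{n-1}^i\prod_{i<0}\tau_{n+1}^i,
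\qquad
f_n=\frac{\zeta_n^0}{\zeta_n^\infty}.
\]
Let every generator fix the $\delta$'s. For $i\neq0$, let $s_n^i$ permute the
$\tau$'s as it permutes the $E$'s. Let $s_n^0$ fix all the $\tau$'s except
\begin{equation}\label{eq:stau}
s_n^0(\tau_n^{\pm1})=\frac{B_n^\mp}{\tau_n^{\mp1}},\qquad
B_n^\pm=(z_{n,\pm1})^{-\omega_n}\zeta_n^0
+(z_{n,\pm1})^{1-\omega_n}\zeta_n^\infty.
\end{equation}
Here the superscripts on $\tau$ are labels. These involutions extend
(\ref{eq:sf}), because $s_n^0$ multiplies $\tau_n^1/\tau_n^{-1}$ by
$B_n^-/B_n^+=(a_n^0)^{\omega_n}t_n$.
On the subspace where all $\delta$'s equal $1$, they restrict to the birational
transformations of \cite[Theorem~3.1]{tt}.

\subsection{Normalized defining polynomials}

Let $\zeta_*$ be the point $(\zeta_n^0,\zeta_n^\infty)=(1-\omega_n,\omega_n)$.
Call $\Phi\in R[\zeta]$ {\it normalized} if its coefficients have no common
factor in $R$ and
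\begin{equation}\label{eq:norm}
\Phi(\zeta_*)=1+O(|a-1|^2)
\end{equation}
near the unit element of $T$. The units of $R$ are the scalar multiples of
monomials, and only $1$ among them satisfies (\ref{eq:norm}).
So two normalized polynomials proportional over $\K$ are equal.
Remark~\ref{rem:norm} compares this with the normalization in \cite{tt}.

\begin{thm}[cf.\ {\cite[Theorems~3.1 and 3.3]{tt}}]\label{thm:tau}
The above transformations define an action of $W$ on $\K(\tau,\delta)$.
If $w\in W$ and $\Lambda=w(E_m^j)=\sum d_nH_n-\sum\mu_n^iE_n^i$, then
\begin{equation}\label{eq:Phi}
w(\tau_m^j)\prod_{n,i}(\tau_n^i)^{\mu_n^i}=\Phi_\Lambda(\zeta).
\end{equation}
Here $\Phi_\Lambda=1$ if $\Lambda$ is one of the $E_n^i$. Otherwise
$\Phi_\Lambda$ is the normalized defining polynomial of the unique hypersurface
whose strict transform has class $\Lambda$ for general $a$.
In particular, $\tau(\Lambda)=w(\tau_m^j)$ depends only on $\Lambda$ and is a
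Laurent polynomial.
\end{thm}

\begin{proof}
Let $w$ be any word in the generators, and let $\Phi$ denote the left side of
(\ref{eq:Phi}).

Consider the multiplicative group generated by $\K(f)^\times$, the $\tau$'s and
the $\delta$'s. Its elements are uniquely of the form
$g=\varphi(f)\prod(\zeta_n^\infty)^{r_n}\prod(\tau_n^i)^{r_{n,i}}$.
For general $a$, extend $\dv$ on $X_a$ to this group by setting
$\dv\tau_n^i=E_n^i$ and taking for $\dv\zeta_n^\infty$ the total transform of
$\{f_n=\infty\}$. Then $\dv g$ has class $\sum r_nH_n+\sum r_{n,i}E_n^i$, and
\[
\dv\delta_n^0=D_n^0,\qquad \dv\delta_n^\infty=D_n^\infty,\qquad
\dv(B_n^\pm/\tau_n^{\pm1})=F^\pm.
\]
Comparing (\ref{eq:stau}) with (\ref{eq:table}), we get $\dv s(g)=s^*\dv g$ for
each generator $s$. Hence $\dv w(\tau_m^j)$ is the prime divisor $w^*E_m^j$,
of class $\Lambda$. Like $E_m^j$, it is the only effective divisor in its class.
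Reading off the exponents from this class, we see that $\Phi$ is a
multihomogeneous function of $\zeta$ alone. Its divisor on $\PN$ is the image
of $w^*E_m^j$, or zero if $w^*E_m^j$ is exceptional.
So $\Phi\in\K[\zeta]$ is a defining polynomial, or a constant, respectively.

It remains to see that $\Phi$ is normalized. The generators are birational in
$(\tau,\delta)$ for every $a\in T$ without exception. Thus no prime of the
factorial ring $R$ is a zero or a pole of $\Phi$; that is, the coefficients of
$\Phi$ lie in $R$ and have no common factor.
Next set $(\delta_n^0,\delta_n^\infty)=(1-\omega_n,\omega_n)$. Since
\[
(1-\omega)z^{-\omega}+\omega z^{1-\omega}=1+O((z-1)^2),
\]
each generator preserves the property that all $\tau$'s are $1+O(|a-1|^2)$.
Starting from $\tau_n^i=1$, we obtain (\ref{eq:norm}). This proves
(\ref{eq:Phi}) for every word.

If $w$ is trivial in $W$, then $\Lambda=E_m^j$ and (\ref{eq:Phi}) reads
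$w(\tau_m^j)=\tau_m^j$. Hence the relations of $W$ hold on $\K(\tau,\delta)$.
\end{proof}

\begin{remark}\label{rem:norm}
Expand $\Phi_\Lambda=\sum c_{\alpha,\nu}\,a^\alpha\zeta^\nu$ with
$c_{\alpha,\nu}\in\C$. Since
$(1-\omega_n:\omega_n)=(1/\theta_n^0:1/\theta_n^\infty)$, the vanishing of the
linear term in (\ref{eq:norm}) says that
$\sum c_{\alpha,\nu}(1/\theta)^\nu\alpha=0$.
When each $\zeta^\nu$ has a monic monomial $A_\nu$ as its coefficient, this is
the condition $\prod A_\nu^{(1/\theta)^\nu}=1$ of \cite[\S3.2]{tt}.
In general that condition has to be read term by term, as here, because the
coefficients need not be monic monomials. Indeed, at $a=1$ the generators act
monomially on the $\tau_n^i$ and $\zeta_n^0+\zeta_n^\infty$, so
$\Phi_\Lambda$ becomes $\prod(\zeta_n^0+\zeta_n^\infty)^{d_n}$; and $d_n\geq2$
for $\Lambda=s_n^0s_{n-1}^0s_{n+1}^0s_n^0(E_n^1)$.
\end{remark}

\end{document}
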